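\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\mar}{margin}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Split}{split}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Bilu--Linial Weakly Stable Instances of Max Cut\\ Are Hard for Every Constant $\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarychev, Makarychev and Vijayaraghavan showed that $\gamma$-stable instances of Max Cut, and also weakly stable ones, are tractable when $\gamma$ is roughly $\sqrt{\log n}$. Their lower bound for smaller $\gamma$ applies only to \emph{robust} algorithms, which may not err even on unstable inputs. We prove a lower bound for \emph{all} polynomial-time algorithms and \emph{every} constant $\gamma$.

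Fix $\gamma\ge1$ and $\eps>0$. Suppose we are promised that no $\gamma$-perturbation of the weights moves more than $n^\eps$ vertices of the maximum cut. We show that it is hard to find even a cut that agrees with the maximum cut on a $1/2+\eps$ fraction of the vertices. We assume $NP\ne RP$ and the Unique Games Conjecture, a proof of which was recently announced.

The hard instances become exactly $\gamma$-stable after deleting edges whose total weight is an $\eps$ fraction of the weight of any cut with more than $n^\eps$ vertices on each side. The case in which no vertex may move, which is the conjecture of Bilu and Linial, remains open.
\end{abstract}

\section{Introduction}
Cut and clustering problems are NP-hard, yet heuristics often solve the instances that arise in applications. Bilu and Linial~\cite{BL} suggested an explanation. Edge weights are rarely known precisely, so an optimal solution is of interest only if it survives a change of the weights. Instances with this property might be easy.

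\begin{Definition}[$\gamma$-Stability~\cite{BL}]
A $\gamma$-perturbation of a weighted graph multiplies each edge weight by a factor between $1$ and $\gamma$. An instance of Max Cut is $\gamma$-stable if all its $\gamma$-perturbations have the same unique maximum cut.
\end{Definition}

Bilu and Linial gave a polynomial-time algorithm for $\gamma\ge cn$ and conjectured that a constant $\gamma$ suffices. Bilu, Daniely, Linial and Saks~\cite{BDLS} lowered the requirement to $c\sqrt n$. Makarychev, Makarychev and Vijayaraghavan~\cite{MMV} lowered it to $c\sqrt{\log n}\log\log n$ by relating the problem to Sparsest Cut with non-uniform demands. With the rounding of Chang, Naor and Ren~\cite{CNR}, their method works for $\gamma\ge c\sqrt{\log n}$. By the result of Naor and Young~\cite{NY}, their semidefinite relaxation does no better.

The authors of~\cite{MMV} also defined \emph{weak stability}, which they regard as the more realistic promise. In a $(\gamma,\delta)$-weakly stable instance, a $\gamma$-perturbation may change the maximum cut, but only by moving at most $\delta n$ vertices. For $\gamma$ of the same order, they find a cut within distance $\delta n$ of the maximum cut.

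Much less is known about lower bounds. It is shown in~\cite{MMV} that a \emph{robust} algorithm for $\gamma$-stable instances yields an approximation algorithm for Sparsest Cut. Such an algorithm must output either a maximum cut or a failure symbol on every input. Hardness of Sparsest Cut~\cite{CKKRS,KV,OAISC} therefore excludes robust algorithms for constant $\gamma$. This says nothing about an algorithm that simply trusts the promise. Lower bounds against such algorithms are known for stable instances of other problems, including Max $k$-Cut with $k\ge3$~\cite{MMV} and $k$-center~\cite{BHW}. For Max Cut with a large constant $\gamma$, we know of none, either for stable or for $(\gamma,\delta)$-weakly stable instances.\footnote{The paper~\cite{MMV} also allows an arbitrary set of cuts to serve as the neighborhood of the optimum. In that generality, the task includes approximating the minimum uncut weight, and so is hard. We consider only neighborhoods in the Hamming distance.}

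\paragraph{Our Results.} We remove the robustness assumption from the lower bound, at the price of $n^\eps$ exceptional vertices. The distance between two cuts is the least number of vertices that must change sides to turn one into the other.

\begin{theorem}\label{thm:main}
Assume the Unique Games Conjecture and $NP\ne RP$. Fix $\gamma\ge1$ and $\eps>0$. No randomized polynomial-time algorithm, given a $(\gamma,n^{\eps-1})$-weakly stable instance of Max Cut on $n$ vertices, finds with probability at least $2/3$ a cut within distance $(1/2-\eps)n$ of a maximum cut.

This remains true if the instance is also promised to be $(\gamma,n^\eps,\eps)$-nearly stable.
\end{theorem}

The second promise, stated in Definition~\ref{def:near}, says that the input is an exactly $\gamma$-stable graph plus a little noise. The total weight of the noise is at most $\eps$ times the weight of any cut that has more than $n^\eps$ vertices on each side.

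Any two cuts are within distance $n/2$, so the theorem excludes every constant correlation with the optimum. It shows that the algorithm of~\cite{MMV} for weakly stable instances has no analogue for constant $\gamma$, even if $\delta$ is polynomially small. A proof of the Unique Games Conjecture, with a Lean formalization, was posted by OpenAI in 2026~\cite{OAIUG}. Given that theorem, $NP\ne RP$ is our only assumption.

\paragraph{What We Do Not Prove.} We do not settle the conjecture of Bilu and Linial, which concerns $\delta=0$. Theorem~\ref{thm:main} shows that an algorithm confirming it would have to fail under a very small amount of noise. We also leave open the range of $\gamma$ between a constant and $\sqrt{\log n}$.

\subsection{Overview of Techniques}
The reduction in~\cite{MMV} produces a graph together with a cut, and the hard question is whether this cut is stable. An algorithm that trusts the promise can just output the cut. We have to hide the optimum instead.

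A gap in the optimal value is not enough for this. Suppose we want to hide whether vertices $s$ and $t$ lie on the same side. Let the optimum leave weight $U$ uncut, and suppose every cut with the wrong answer leaves at least $4U$ uncut. Then the maximum $s$--$t$ flow has value at least $3U$. Most of it avoids the uncut edges, so the parity of the flow paths reveals the answer. A hard instance must therefore have a large uncut weight, almost none of which can be recovered cheaply.

We work with equality and inequality constraints. For a statement $c$ about a hidden satisfying assignment, we build a gadget with two terminals. It acts as an equality constraint if $c$ is false and as an inequality constraint if $c$ is true. We start from a Sparsest Cut instance that has a very sparse cut when $c$ is true. If $c$ is false, this gadget is stable. If $c$ is true, it is not: the sparse cut violates some equality edges, and another sparse cut may repair them at a comparable cost.

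To protect an equality edge $e$, we replace all but a $\theta$ fraction of its weight by a gadget for the new statement ``$c$ is true and the hidden cut violates $e$.'' If $e$ is satisfied, the new gadget behaves just like $e$. If $e$ is violated, it prefers the endpoints of $e$ to stay apart, and this preference outweighs what is left of $e$. The new gadgets have unprotected edges of their own, but their total weight is smaller by a constant factor. After a constant number of rounds it is negligible. The statements refer to ``the'' hidden cut, so in each round we isolate one by the method of Valiant and Vazirani~\cite{VV}.

Joining two terminals to all vertices of an instance and then substituting copies for edges is the construction of Gupta, Talwar and Witmer~\cite{GTW}; see also Lee and Raghavendra~\cite{LR}. There the copies are identical. Here each copy encodes its own NP statement about the solution of its parent.

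\subsection{Outline}
Section~\ref{sec:prelim} gives the definitions and the known results that we use. Section~\ref{sec:gadgets} constructs the gadgets, and Section~\ref{sec:hardness} derives Theorem~\ref{thm:main}. Section~\ref{sec:discussion} discusses the exactly stable case. Two routine proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}
Graphs have positive rational edge weights and may have parallel edges. We write $\partial A$ for the set of edges with exactly one endpoint in $A$.

\paragraph{Signed Graphs.} In a signed graph, every edge is an \emph{equality edge} or an \emph{inequality edge}. A labeling $x:V\to\{\pm1\}$ satisfies or violates each edge. An instance of Max Cut is a signed graph with only inequality edges, and we identify cuts with labelings.

Negating $x$ on a set $A$ changes the status of exactly the edges in $\partial A$. Let $\loss_x(A)$ and $\gain_x(A)$ be the weights of the satisfied and of the violated edges in $\partial A$, respectively. For a parameter $\Gamma$, which is fixed in each section, let
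\[
\mar_x(A)=\loss_x(A)-\Gamma\cdot\gain_x(A).
\]
The margin is a sum over edges. It does not change if we replace $x$ by $-x$ or $A$ by its complement. Let $\sep_{p,q}(A)$ be $1$ if $A$ contains exactly one of $p$ and $q$, and $0$ otherwise. A set $A$ is \emph{$r$-large} if both $A$ and its complement have more than $r$ vertices.

\paragraph{Stability.} We use the following form of the definitions. Its equivalence with the form in terms of perturbations is proved in~\cite{BL,MMV}.

\begin{Definition}
A graph with maximum cut $x$ is $\gamma$-stable if $\loss_x(A)>\gamma\gain_x(A)$ for all $A\ne\varnothing,V$. It is $(\gamma,\delta)$-weakly stable if this inequality holds for all $\delta n$-large sets $A$.
\end{Definition}

\begin{Definition}\label{def:near}
Let $\lambda_r(G)$ be the minimum of $w(\partial A)$ over $r$-large sets $A$. A graph is $(\gamma,r,\eps)$-nearly stable if it is obtained from a $\gamma$-stable graph $G_0$ on the same vertices by adding edges of total weight at most $\eps\lambda_r(G_0)$.
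\end{Definition}

The next lemma is proved in Appendix~\ref{app:near}.

\begin{lemma}\label{lem:near-weak}
Let $\gamma\ge1$ and $\eps\le1/(7\gamma+7)$. If $G$ is $(2\gamma+1,r,\eps)$-nearly stable, then it is $(\gamma,r/n)$-weakly stable. Moreover, every maximum cut of $G$ is within distance $r$ of the maximum cut of $G_0$.
\end{lemma}

\paragraph{Hardness of Separating Pairs.} A \emph{paired graph} $B$ is a weighted graph whose vertex set $P$ is partitioned into pairs $\{p,\bar p\}$. It comes with a probability measure $\mu$ on $P$ such that $\mu(p)=\mu(\bar p)>0$. For $S\subseteq P$, let $\cut(S)=w(\partial S)$. Let $\Split(S)$ be the total measure of the pairs that have exactly one vertex in $S$.

The following is a form of the Unique Games hardness of Sparsest Cut and Max Cut~\cite{CKKRS,KV,KKMO}. We derive this particular form in Appendix~\ref{app:gap}. It is our only use of the conjecture.

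\begin{lemma}\label{lem:gap}
Assume the Unique Games Conjecture. For every rational $\alpha\in(0,1)$, there is a polynomial-time map from Boolean circuits to paired graphs with the following properties.
\begin{enumerate}
\item If the circuit is satisfiable, there is a set $S$ that contains exactly one vertex of every pair and has $\cut(S)\le\alpha$. We call such a set \emph{good}.
\item If the circuit is unsatisfiable, then $\cut(S)\ge\Split(S)-\alpha$ for every $S$.
\end{enumerate}
\end{lemma}

\begin{fact}[Valiant and Vazirani~\cite{VV}]\label{fact:VV}
There is a randomized polynomial-time procedure that maps a circuit $R$ with $k$ inputs to a circuit $R\wedge h$ on the same inputs. If $R$ is satisfiable, then with probability $\Omega(1/k)$ the new circuit has exactly one satisfying assignment.
\end{fact}

We refer to this procedure as \emph{isolation}.

\section{Gadgets for Hidden Statements}\label{sec:gadgets}
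In this section, we prove our main technical result. A \emph{gadget} is a signed graph with two terminals $s$ and $t$.

\begin{theorem}\label{thm:gadget}
Assume the Unique Games Conjecture. Fix an integer $\Gamma\ge2$ and $\beta>0$. There is a randomized polynomial-time algorithm that takes a circuit $\varphi$ and a list $\mathcal C$ of circuits on the same inputs, and outputs a gadget $G_c$ for each $c\in\mathcal C$.

If $\varphi$ is satisfiable, then with inverse polynomial probability there is a satisfying assignment $z$ of $\varphi$ such that every $G_c$ has a labeling $x$ with the following properties.
\begin{enumerate}
\item $x(s)=1$ and $x(t)=(-1)^{c(z)}$.
\item $\mar_x(A)\ge\sep_{s,t}(A)/(2\Gamma)-\beta$ for every set $A$.
\item The satisfied edges form a connected spanning subgraph.
\end{enumerate}
\end{theorem}

We choose the constants in the following order. Let $\theta=1/(2\Gamma^2+1)$, so that
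\begin{equation}\label{eq:theta}
\frac{1-\theta}{2\Gamma}=\Gamma\theta.
\end{equation}
Let $\beta_d=2\Gamma(1-\theta/2)^d$, and choose an integer $M\ge1$ with $\beta_M\le\beta$. Finally, let $\alpha=\min\{\theta/2,\,1/(2M)\}$. We use Lemma~\ref{lem:gap} with this $\alpha$.

\subsection{Construction}

\paragraph{The Base Gadget.} Given a paired graph $B$ on $P$, its \emph{base gadget} $H$ has vertex set $P\cup\{s,t\}$ and the following edges:
\begin{itemize}
\item the edges of $B$, as equality edges;
\item equality edges $(s,p)$ and $(p,t)$, each of weight $\mu(p)$, for every $p\in P$; we call these the \emph{terminal edges};
\item one inequality edge $(p,\bar p)$ of weight $\mu(p)/\Gamma$ for every pair.
\end{itemize}
A set $S\subseteq P$ defines the labeling of $H$ that is $1$ on $S\cup\{s\}$ and $-1$ elsewhere. If $S$ is good, this labeling satisfies all inequality edges. It violates exactly one terminal edge at each $p$. Hence the violated edges have total weight at most $1+\alpha$.

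\paragraph{The Statements.} We construct circuits $R_0,\dots,R_M$ and lists $\mathcal C_0,\dots,\mathcal C_M$. The members of $\mathcal C_j$ are circuits on the same inputs as $R_j$, and we call them \emph{statements}. Obtain $R_0$ from $\varphi$ by isolation, and let $\mathcal C_0=\mathcal C$. For $j=0,\dots,M-1$, do the following.
\begin{enumerate}
\item For each $c\in\mathcal C_j$, apply Lemma~\ref{lem:gap} to $R_j\wedge c$. Let $B_c$ be the resulting paired graph and $H_c$ its base gadget.
\item Build a circuit $R'_{j+1}$ whose input consists of an input $y$ to $R_j$ and a vertex set $S_c$ in $B_c$ for each $c\in\mathcal C_j$. It accepts if and only if $R_j(y)=1$, the set $S_c$ is good whenever $c(y)=1$, and $S_c$ is empty whenever $c(y)=0$. Obtain $R_{j+1}$ from $R'_{j+1}$ by isolation.
\item For each $c\in\mathcal C_j$ and each equality edge $e$ of $H_c$, put a statement $c_e$ in $\mathcal C_{j+1}$. It accepts if and only if $c(y)=1$ and the labeling defined by $S_c$ violates $e$.
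\end{enumerate}
Whether a set is good can be checked in polynomial time, so each round increases the total size polynomially. Since $M$ is a constant, the construction takes polynomial time.

Call the run \emph{successful} if every $R_j$ has exactly one satisfying assignment $y_j$. If $R_j$ has exactly one, then $R'_{j+1}$ is satisfiable by part~1 of Lemma~\ref{lem:gap}. We apply Fact~\ref{fact:VV} to each of the $M+1$ isolations. It follows that for satisfiable $\varphi$, the run is successful with inverse polynomial probability.

From now on, assume that the run is successful, and let $z=y_0$. Note that $y_{j+1}$ extends $y_j$. Call $c\in\mathcal C_j$ \emph{true} if $c(y_j)=1$, and \emph{false} otherwise. Then $c$ is true if and only if $R_j\wedge c$ is satisfiable.

For $j<M$, define a labeling $x_c$ of $H_c$. If $c$ is false, $x_c$ is identically $1$. If $c$ is true, $x_c$ is the labeling defined by the good set $S_c$ that appears in $y_{j+1}$. In both cases, for every equality edge $e$ of $H_c$,
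\begin{equation}\label{eq:truth}
c_e\text{ is true if and only if }x_c\text{ violates }e.
\end{equation}

\paragraph{The Gadgets.} A statement in $\mathcal C_j$ has \emph{depth} $M-j$. If $c$ has depth $0$, then $G_c$ is a single equality edge $(s,t)$ of weight $1$. Otherwise, we obtain $G_c$ from $H_c$ by replacing each equality edge $e=(p,q)$ of weight $w_e$ with a \emph{link}. The link consists of
\begin{itemize}
\item an equality edge $(p,q)$ of weight $\theta w_e$, and
\item a copy of $G_{c_e}$ with terminals $p$ and $q$, whose weights are multiplied by $(1-\theta)w_e$.
\end{itemize}
The inequality edges of $H_c$ are kept. The algorithm can build $G_c$ without knowing which statements are true, and $G_c$ has polynomial size.

We now define the \emph{planted labeling} $x$ of $G_c$. It has $x(s)=1$, and it has $x(t)=-1$ exactly when $c$ is true. At depth $0$ there is nothing more to define. At positive depth, $x$ equals $x_c$ on the vertices of $H_c$. On the copy of $G_{c_e}$ for $e=(p,q)$, it is the planted labeling of $G_{c_e}$ multiplied by $x_c(p)$. By~\eqref{eq:truth}, the two rules agree at $q$.

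\subsection{Analysis}
All margins below are taken with respect to planted labelings. The \emph{margin of a link} is the contribution of its edges to $\mar(A)$.

\begin{lemma}\label{lem:false}
If $c$ is false and has depth $d$, then $\mar(A)\ge(1-\alpha)^d\sep_{s,t}(A)$ for every vertex set $A$ of $G_c$.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$, the only edge is satisfied and has weight $1$.

Let $d\ge1$ and $\sigma=(1-\alpha)^{d-1}$. We have $1\ge\sigma\ge1-M\alpha\ge1/2$. All statements $c_e$ are false. By the induction hypothesis, the link of $e=(p,q)$ has margin at least
\begin{equation}\label{eq:falselink}
\bigl(\theta+(1-\theta)\sigma\bigr)w_e\sep_{p,q}(A)\ \ge\ \sigma w_e\sep_{p,q}(A).
\end{equation}
Let $S=A\cap P$, where $P$ is the vertex set of $B_c$. Let $T$ be the weight of the terminal edges of $H_c$ that have exactly one endpoint in $A$. All inequality edges of $H_c$ are violated, and those in $\partial A$ have total weight $\Split(S)/(2\Gamma)$. Therefore,
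\[
\mar(A)\ge\sigma\bigl(T+\cut(S)\bigr)-\Split(S)/2.
\]
Suppose first that $A$ does not separate the terminals. By passing to the complement, we may assume $s,t\notin A$. Then $T=2\mu(S)\ge\Split(S)$, so the margin is nonnegative.

If $A$ separates the terminals, then $T=1$. The circuit from which $B_c$ was built is unsatisfiable, so part~2 of Lemma~\ref{lem:gap} gives
\[
\mar(A)\ge\sigma(1-\alpha)+(\sigma-1/2)\Split(S)\ge(1-\alpha)^d.\qedhere
\]
\end{proof}

This bound has no additive error. That matters because the false gadgets inside $G_c$ may have a very large total weight.

\begin{lemma}\label{lem:true}
If $c$ is true and has depth $d$, then $\mar(A)\ge\sep_{s,t}(A)/(2\Gamma)-\beta_d$ for every vertex set $A$ of $G_c$.
\end{lemma}
\begin{proof}
For $d=0$, the margin is $-\Gamma\sep_{s,t}(A)$. The claim holds since $\beta_0=2\Gamma\ge\Gamma+1/(2\Gamma)$.

Let $d\ge1$. First consider an equality edge $e=(p,q)$ of $H_c$ that $x_c$ violates. Then $c_e$ is true. By the induction hypothesis and~\eqref{eq:theta}, the link of $e$ has margin at least
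\[
-\Gamma\theta w_e\sep_{p,q}(A)+(1-\theta)w_e\Bigl(\frac{\sep_{p,q}(A)}{2\Gamma}-\beta_{d-1}\Bigr)=-(1-\theta)w_e\beta_{d-1}.
\]
These edges have total weight at most $1+\alpha\le1+\theta/2$. Their links together contribute at least
\[
-(1-\theta)(1+\theta/2)\beta_{d-1}\ge-\beta_d.
\]

All other edges of $H_c$ are satisfied. If such an edge $e=(p,q)$ is an equality edge, then $c_e$ is false. By Lemma~\ref{lem:false} and the computation in~\eqref{eq:falselink}, its link has margin at least $w_e\sep_{p,q}(A)/2$. An inequality edge $e=(p,q)$ contributes $w_e\sep_{p,q}(A)$. In particular, all these contributions are nonnegative.

Now suppose $A$ separates $s$ and $t$. For each $p\in S_c$, consider the path $s,p,\bar p,t$ made of two terminal edges and one inequality edge. These paths are edge-disjoint, and all their edges are satisfied. The set $A$ separates the endpoints of at least one edge of each path. This edge contributes at least $\min\{\mu(p)/2,\ \mu(p)/\Gamma\}=\mu(p)/\Gamma$. Since $\mu(S_c)=1/2$, the paths contribute at least $1/(2\Gamma)$ in total.
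\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
We use the planted labelings. Property~1 holds by definition. Property~2 follows from Lemmas~\ref{lem:false} and~\ref{lem:true} with $d=M$, since $(1-\alpha)^M\ge1/2$ and $\beta_M\le\beta$.

We prove Property~3 for all statements of positive depth by induction. The satisfied edges of $H_c$ connect all its vertices: we use the terminal edges if $c$ is false, and the paths $s,p,\bar p,t$ if $c$ is true. Each of these edges is still present in $G_c$ with positive weight. Every other vertex of $G_c$ is an internal vertex of a copy of some $G_{c_e}$ of positive depth. By induction, it is connected to the terminals of that copy by satisfied edges.
\end{proof}

\section{Hardness Result for Max Cut}\label{sec:hardness}
In this section, we prove Theorem~\ref{thm:main}. Increasing $\gamma$ or decreasing $\eps$ only strengthens the theorem. So we assume that $\gamma$ and $1/\eps$ are integers and $\eps\le1/(7\gamma+7)$. Let $b$ be an integer with $2^b\ge4/\eps^2$, and set
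\[
\Gamma=4(2\gamma+1),\qquad\Delta=\frac{\eps}{4\Gamma},\qquad\beta=2^{-b}\Delta.
\]

\subsection{Reduction from Satisfiability to Max Cut}
Let $\varphi$ be a circuit with $m\ge b$ inputs. For every $I\subseteq[m]$ of size $b$ and every nonzero $a\in\{0,1\}^I$, let $c_{I,a}$ be the circuit that computes $\langle a,z_I\rangle\bmod2$. We apply Theorem~\ref{thm:gadget} once, to $\varphi$ and the list of all $c_{I,a}$. In this subsection and the next, we assume that its conclusion holds for a satisfying assignment $z$.

Fix $I$. Form a signed graph $Q$ with a \emph{hub} $h_a$ for every $a\in\{0,1\}^I$. For each $a\ne0$, attach a copy of $G_{c_{I,a}}$ with $s=h_0$ and $t=h_a$. The labelings of the gadgets combine into a labeling $x$ of $Q$ with $x(h_a)=(-1)^{\langle a,z_I\rangle}$. Summing Property~2 over the gadgets, we get that every set has margin at least $-\Delta$. A set that contains some but not all hubs has margin at least $1/(2\Gamma)-\Delta$.

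We convert $Q$ into a Max Cut instance $G_I$. Let $r=2|V(Q)|$ and $L=(3r/\eps)^{1/\eps}$. A \emph{heavy edge} is an edge of weight $\Gamma w(Q)+1$, where $w(Q)$ is the total weight of $Q$.
\begin{itemize}
\item For each vertex $v$ of $Q$, add a vertex $v'$ and a heavy edge $(v,v')$.
\item Keep each inequality edge. Replace each equality edge $(u,v)$ by an edge $(u',v)$ of the same weight.
\item Join $L$ new \emph{leaves} to each $h'_a$ by heavy edges.
\end{itemize}
The graph $G_I$ has $n=r+2^bL$ vertices, so $r\le n^\eps$ and $3r\le\eps n$.

Extend $x$ so that it cuts all heavy edges. Then the leaves at $h'_a$ have label $x(h_a)$. An edge of $Q$ is satisfied if and only if its image in $G_I$ is cut. By Property~3, the cut edges form a connected spanning subgraph.

\begin{lemma}\label{lem:margins}
In $G_I$, every set $A$ has $\mar_x(A)\ge-\Delta$. Every $r$-large set has $\mar_x(A)\ge1/(4\Gamma)$.
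\end{lemma}
\begin{proof}
If $\partial A$ contains a heavy edge, the margin is at least $1$. Otherwise, it equals the margin of $A\cap V(Q)$ in $Q$, and each leaf at $h'_a$ lies in $A$ if and only if $h_a$ does. Only $r$ vertices are not leaves. So in this case an $r$-large set contains some but not all hubs, and its margin is at least $1/(2\Gamma)-\Delta\ge1/(4\Gamma)$.
\end{proof}

\subsection{Stability of the Instances}

\begin{lemma}\label{lem:nearly}
The graph $G_I$ is $(2\gamma+1,r,\eps)$-nearly stable, and $x$ is the maximum cut of the corresponding stable graph $G_0$.
\end{lemma}
\begin{proof}
We repeatedly delete edges that $x$ does not cut. As long as some set $A$ has $\gain_x(A)>0$ and $\loss_x(A)\le(\Gamma/4)\gain_x(A)$ in the current graph, delete all uncut edges in $\partial A$. Let $A_1,\dots,A_k$ be the sets used, $D$ the total deleted weight, and $G_0$ the final graph.

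No cut edge is deleted. Hence the losses never change, and $\loss_x(A)>0$ for all $A\ne\varnothing,V$ by connectivity. Together with the stopping condition, this shows that $G_0$ is $(\Gamma/4)$-stable with maximum cut $x$. Recall that $\Gamma/4=2\gamma+1$.

To bound $D$, let $A$ be the symmetric difference of a uniformly random subfamily of $A_1,\dots,A_k$. We always have
\[
\loss_x(A)\le\sum_i\loss_x(A_i)\le\Gamma D/4.
\]
Every deleted edge lies in some $\partial A_i$, so it lies in $\partial A$ with probability $1/2$. Thus $\Exp\gain_x(A)\ge D/2$ in $G_I$. By Lemma~\ref{lem:margins},
\[
-\Delta\le\Exp\mar_x(A)\le\Gamma D/4-\Gamma D/2.
\]
Therefore $D\le4\Delta/\Gamma\le\Delta=\eps/(4\Gamma)$.

Finally, every $r$-large set $A$ has $\loss_x(A)\ge\mar_x(A)\ge1/(4\Gamma)$, where the margin is taken in $G_I$. So $\lambda_r(G_0)\ge1/(4\Gamma)$, and $D\le\eps\lambda_r(G_0)$.
\end{proof}

Since $r\le n^\eps$, Lemmas~\ref{lem:nearly} and~\ref{lem:near-weak} show that $G_I$ meets both promises of Theorem~\ref{thm:main}. They also show that every maximum cut of $G_I$ is within distance $r$ of $x$.

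\subsection{Recovering the Satisfying Assignment}
The last step uses an enumeration idea from the study of approximable sets~\cite{BKS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an algorithm $\mathcal A$ as in the theorem exists. We give a polynomial-time procedure that finds a satisfying assignment of a satisfiable circuit $\varphi$ with inverse polynomial probability. Repeating it and checking its output gives $NP=RP$. We always stop $\mathcal A$ at its time bound, and treat a missing or invalid output as an arbitrary cut.

Construct the graphs $G_I$, and condition on the conclusion of Theorem~\ref{thm:gadget}. Run $\mathcal A$ on $G_I$, and let $y$ be the labeling that it returns. Let $f(a)$ be the average of $y$ over the leaves at $h'_a$. We \emph{list} a string $\xi\in\{0,1\}^I$ if
\[
\Bigl|\,2^{-b}\sum_af(a)(-1)^{\langle a,\xi\rangle}\Bigr|\ge\eps.
\]
By Parseval's identity, at most $1/\eps^2\le2^b/4$ strings are listed.

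With probability at least $2/3$, the cut $y$ is within distance $(1/2-\eps)n+r$ of $x$. Then $|\sum_vx(v)y(v)|\ge2\eps n-2r$. The same sum over the leaves has absolute value at least
\[
2\eps n-3r\ge\eps n\ge\eps2^bL.
\]
In this case $z_I$ is listed.

Run $\mathcal A$ independently $O(b\log m)$ times on each $G_I$. By averaging, some string $\xi^I$ is listed in at most a quarter of the runs on $G_I$. Choose one such string for each $I$. By Hoeffding's inequality and a union bound, with probability at least $1/2$ we have $z_I\ne\xi^I$ for all $I$.

Let $Z_j$ be the set of $u\in\{0,1\}^j$ such that $u_I\ne\xi^I$ for all $I\subseteq[j]$ of size $b$. This set shatters no $b$ coordinates. By the Sauer--Shelah lemma~\cite{Sauer,Shelah},
\[
|Z_j|\le\sum_{i<b}\binom ji\le(j+1)^b.
\]
Every member of $Z_{j+1}$ extends a member of $Z_j$. So we can compute $Z_1,\dots,Z_m$ in polynomial time. The set $Z_m$ contains $z$, and we test each of its members against $\varphi$.
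\end{proof}

\begin{remark}
The bound $n^\eps$ comes only from the number $L$ of leaves. Fix $\kappa>0$, and take $L$ exponential in $r^{1/C}$ for a large constant $C=C(\gamma,\eps,\kappa)$. Then at most $(\log n)^C$ vertices can move. The same proof shows that a polynomial-time algorithm for this stronger promise would solve satisfiability for circuits of size $N$ in randomized time $2^{O(N^\kappa)}$.
\end{remark}

\section{Discussion}\label{sec:discussion}
We have shown that no constant $\gamma$ makes weakly stable instances of Max Cut tractable, whereas $\gamma\ge c\sqrt{\log n}$ does~\cite{MMV,CNR}. Two questions remain.

The first is the conjecture of Bilu and Linial. Our argument stops short of it at one place. A true statement of depth $0$ is represented by a violated edge that no further gadget protects. These edges account for the entire error term $\beta_d$ in Lemma~\ref{lem:true}. More rounds make their total weight as small as we like but do not remove them, and exact stability allows no additive error. A version of Theorem~\ref{thm:gadget} with $\beta=0$ would refute the conjecture under our assumptions.

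The second is whether the lower bound extends to $\gamma=(\log n)^c$ for some $c>0$. Our reduction has $O(\Gamma^2\log(\Gamma/\beta))$ rounds, and each round increases the size polynomially. Such an extension by our method would need both a quantitative form of Lemma~\ref{lem:gap} and statements whose size grows more slowly from round to round.

\appendix

\section{Proof of Lemma~\ref{lem:gap}}\label{app:gap}
We follow the long code reduction of Khot, Kindler, Mossel and O'Donnell~\cite{KKMO}.

A unique game consists of a bipartite graph $(U,V,E)$ without isolated vertices and a permutation $\pi_e$ of $[R]$ for every edge $e$. A labeling $\ell$ satisfies $e=(u,v)$ if $\pi_e(\ell(u))=\ell(v)$. The Unique Games Conjecture~\cite{Khot} (see~\cite[Theorem~1.1]{OAIUG}) states that for every $\zeta>0$ there are $R$ and a polynomial-time reduction from satisfiability with the following properties. A satisfiable input gives a game in which some labeling satisfies at least a $1-\zeta$ fraction of the edges. An unsatisfiable input gives a game in which no labeling satisfies more than a $\zeta$ fraction.

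For $g:\{\pm1\}^R\to[0,1]$, let
\[
\Stab_\rho(g)=\sum_J\rho^{|J|}\hat g(J)^2,\qquad
\Inf_i^{\le k}(g)=\sum_{J\ni i,\ |J|\le k}\hat g(J)^2.
\]
Let $X$ and $Y$ be $\rho$-correlated standard Gaussians. Define $\Lambda_\rho(\nu)=\Pr(X>h,\,Y>h)$, where $h$ is chosen so that $\Pr(X>h)=\nu$.

\begin{fact}[Majority Is Stablest {\cite[Theorem~4.4]{MOO}}]\label{fact:MIS}
For every $\rho\in[0,1)$ and $\eta>0$, there are $\tau\in(0,1)$ and $k\ge1$ with the following property. If $g:\{\pm1\}^R\to[0,1]$ has $\Inf_i^{\le k}(g)\le\tau$ for all $i$, then $\Stab_\rho(g)\le\Lambda_\rho(\Exp g)+\eta$.
\end{fact}

Let $\eta=\alpha^2/64$ and $\rho=1-2\eta$. Take $\tau$ and $k$ from Fact~\ref{fact:MIS}, and apply the conjecture with $\zeta=\eta\tau^2/(4k)$. Note that $\zeta\le\eta/2$.

We first check that
\begin{equation}\label{eq:gauss}
\nu-\Lambda_\rho(\nu)\ge\sqrt\eta\,\nu/2\qquad\text{for }0\le\nu\le1/2.
\end{equation}
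We may assume $\nu>0$, and then $0\le h<\infty$. Write $Y=\rho X+\sqrt{1-\rho^2}\,Z$ with $Z$ independent of $X$. Then $Y-h\le\rho(X-h)+\sqrt{1-\rho^2}\,Z$. The Gaussian tail is log-concave, so the law of $X-h$ given $X>h$ is stochastically dominated by the law of $X$ given $X>0$. Hence
\[
\Pr(Y\le h\mid X>h)\ge\Pr(Y\le0\mid X>0)=\frac{\arccos\rho}{\pi}\ge\frac{2\sqrt\eta}{\pi},
\]
which gives~\eqref{eq:gauss}.

\paragraph{Construction.} Let $P=U\times\{\pm1\}^R$, and pair $(u,x)$ with $(u,-x)$. Sample a uniform edge $e=(u,v)$ of the game, and then a uniform edge $e'=(u',v)$ at the same $v$. Choose $x\in\{\pm1\}^R$ uniformly. Obtain $y$ from $x$ by negating each coordinate independently with probability $\eta$. Output the two vertices
\[
(u,\,x\circ\pi_e)\quad\text{and}\quad(u',\,y\circ\pi_{e'}).
\]
Let $\mu$ be the distribution of the first vertex, which is also that of the second. In $B$, we join two distinct vertices by an edge whose weight is $\alpha/(2\eta)$ times the probability that they are output. If $\mathrm{pr}(S)$ is the probability that exactly one output vertex lies in $S$, then $\cut(S)=\alpha\,\mathrm{pr}(S)/(2\eta)$.

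\paragraph{Satisfiable Case.} Let $\ell$ satisfy a $1-\zeta$ fraction of the edges, and let $S=\{(u,x):x_{\ell(u)}=1\}$. This set contains exactly one vertex of each pair. We have $\mathrm{pr}(S)\le\eta+2\zeta\le2\eta$, so $\cut(S)\le\alpha$.

\paragraph{Unsatisfiable Case.} Given $S$, let $S'=\{p\in S:\bar p\notin S\}$. Then $\mu(S')=\Split(S)/2$. If $S'$ separates $p$ from $q$, then $S$ separates $p$ from $q$ or $\bar p$ from $\bar q$. The experiment is invariant under $p\mapsto\bar p$, so $\mathrm{pr}(S')\le2\,\mathrm{pr}(S)$.

Let $f_u$ be the indicator of $S'$ on $\{u\}\times\{\pm1\}^R$. Let $g_v(x)$ be the average of $f_u(x\circ\pi_e)$ over the edges $e=(u,v)$ at $v$, and let $\nu_v=\Exp g_v$. We have $\nu_v\le1/2$. With $v$ distributed as in the experiment, $\Exp_v\nu_v=\mu(S')$ and
\[
\mathrm{pr}(S')=2\,\Exp_v\bigl[\nu_v-\Stab_\rho(g_v)\bigr].
\]
The expression in brackets is always nonnegative.

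Call $v$ \emph{bad} if $\Inf_i^{\le k}(g_v)>\tau$ for some $i$, and label such a $v$ by one such $i$. By convexity of the influence, at least a $\tau/2$ fraction of the edges $e=(u,v)$ at a bad $v$ have $\Inf^{\le k}_{\pi_e^{-1}(i)}(f_u)\ge\tau/2$. Each $f_u$ has at most $2k/\tau$ coordinates of such influence. Label $u$ by a random one of them, if there is any. In expectation, this labeling satisfies at least a $\Pr(v\text{ is bad})\cdot\tau^2/(4k)$ fraction of the edges. Hence $\Pr(v\text{ is bad})\le\eta$.

Applying Fact~\ref{fact:MIS} and~\eqref{eq:gauss} to the remaining $v$, we get
\[
\mathrm{pr}(S')\ge2\Bigl(\frac{\sqrt\eta}{2}\Bigl(\mu(S')-\frac\eta2\Bigr)-\eta\Bigr)\ge\sqrt\eta\,\mu(S')-3\eta.
\]
Therefore,
\[
\cut(S)\ge\frac{\alpha}{2\eta}\Bigl(\frac{\sqrt\eta}{4}\Split(S)-\frac{3\eta}{2}\Bigr)=\Split(S)-\frac{3\alpha}{4}.
\]
This completes the proof.\qed

\section{Proof of Lemma~\ref{lem:near-weak}}\label{app:near}
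We may assume that $r$-large sets exist. Let $w_0$ denote weights in $G_0$, and let $x_0$ be its maximum cut. Let $\lambda=\lambda_r(G_0)$, which is positive by stability. Let $D\le\eps\lambda$ be the added weight. Since $G_0$ is $(2\gamma+1)$-stable, for every set $A$ the edges of $G_0$ in $\partial A$ that $x_0$ does not cut have weight at most $w_0(\partial A)/(2\gamma+2)$.

Let $x$ be a maximum cut of $G$, and let $F$ be the set where $x$ and $x_0$ differ. In $G_0$, the value of $x$ is smaller than that of $x_0$ by at least
\[
\Bigl(1-\frac1{\gamma+1}\Bigr)w_0(\partial F)\ge\frac{w_0(\partial F)}2.
\]
The added edges can make up at most $D$. Hence $w_0(\partial F)\le2D<\lambda$. So $F$ is not $r$-large, which means that $x$ is within distance $r$ of $x_0$.

Now let $A$ be $r$-large. An edge that $x$ does not cut is an added edge, or lies in $\partial F$, or is not cut by $x_0$. Also $3D<\lambda/(2\gamma+2)$ and $\lambda\le w_0(\partial A)$. Thus, in $G$,
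\[
\gain_x(A)\le\frac{w_0(\partial A)}{2\gamma+2}+3D<\frac{w_0(\partial A)}{\gamma+1}\le\frac{\loss_x(A)+\gain_x(A)}{\gamma+1}.
\]
It follows that $\loss_x(A)>\gamma\gain_x(A)$.\qed

\end{document}
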